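\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[tiny]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\dua}{\mathsf{dua}}
\newcommand{\issmall}{\mathsf{issmall}}
\newcommand{\isequiv}{\mathsf{isequiv}}

\title{Limits of synthetic spaces from a formula for arrows of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
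We give a short proof of Bardomiano Mart\'inez's theorem that limits of spaces
in simplicial Homotopy Type Theory are dependent products. The theorem and its
converse are both read off from one formula for the arrows between two cones.
\end{abstract}

\section{Introduction}

Riehl and Shulman \cite{RS} extended Homotopy Type Theory with a directed
interval, so that $\infty$-categories can be treated as types with a property.
The resulting system is known as \textit{simplicial Homotopy Type Theory}, or
sHoTT. Its categories are the \textit{Segal} and \textit{Rezk types}, and its
space-valued functors are the \textit{covariant families}.

A category of spaces is described in this language by a covariant family
$E:B\to\U$ for which the arrows from $x$ to $y$ are exactly the functions
$E(x)\to E(y)$. Such a family is called \textit{univalent}. The notion is due to
Cavallo, Riehl and Sattler, who verify directed univalence for the universal left
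fibration in \cite{CRS}. Gratzer, Weinberger and Buchholtz \cite{GWB} construct
a directed univalent universe within a modal extension of the theory.

\subsection{Limits of spaces}

Bardomiano Mart\'inez \cite{BM} introduced limits in sHoTT and computed them in
any Rezk type $B$ carrying a univalent family $E$. Let $f:D\to B$ be a diagram
and put $P:\equiv\prod_{d:D}E(f(d))$. He shows that an object $b$ with
$E(b)\simeq P$ is a limit of $f$ \cite[Proposition 5.7]{BM}. Conversely, if some
fiber of $E$ is inhabited, then a limit $b$ of $f$ satisfies $E(b)\simeq P$
\cite[Proposition 5.10]{BM}. Moreover, an object with such an equivalence is
unique \cite[Corollary 5.5]{BM}. We prove these statements in
Theorem~\ref{main} and Proposition~\ref{small}.

The proof in \cite{BM} is the only one we know in this generality. Both
directions pass through the representability criterion
\cite[Proposition 9.10]{RS}, which comes from the theory of the Yoneda lemma.
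The converse also needs an end formula
$E(b)\simeq\prod_{x:B}\Hom_B(x,b)$, which is established by a naturality
argument and then applied to the limit and to each $f(d)$.

We work directly with the definition of a limit as a terminal cone. A cone
$(b,\alpha)$ has a comparison map $\hat\alpha:E(b)\to P$, and we compute that
\[
\Hom_{\cone(f)}\big((x,\xi),(b,\alpha)\big)\;\simeq\;
\prod_{u:E(x)}\fib_{\hat\alpha}\big(\hat\xi(u)\big).
\]
If the fibers of $\hat\alpha$ are contractible, so is this product. If the
product is always contractible, we take $\hat\xi$ constant and obtain each fiber
as a retract of it. The argument uses no Yoneda lemma, representability,
naturality or end formula, and its only input about covariant families is that
transport is functorial. It also gives slightly more: $B$ need only be Segal,
and the equivalence $E(b)\simeq P$ is the comparison map itself.

The ingredients are classical. Recognizing a limit of spaces by mapping a point
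into it is standard, see \cite[Tag 05QM]{Kerodon}. Here $B$ need not contain a
point, and we substitute the familiar fact that a point is a retract of any
pointed space. Constant maps and evaluation at a chosen element also appear in
the proof of the end formula \cite[Lemma 5.9]{BM}. What we contribute is the
observation that, applied to the formula above, they finish the proof at once.

\subsection{Outline}

Section~\ref{prelim} recalls what we need from \cite{RS}. In
Section~\ref{cones} we describe the arrows between cones in a Segal type.
Section~\ref{spaces} contains the formula and the theorem. We use no result of
\cite{BM}.

\section{Segal types and covariant families}\label{prelim}

We work in the type theory of \cite{RS}, with its function extensionality axiom,
and everything in this section comes from that paper. From \cite{HoTT} we use
the elementary properties of equivalences. In particular, a map $g$ is an
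equivalence if and only if all the fibers $\fib_g(p):\equiv\sum_v(g(v)=p)$ are
contractible, and products and retracts of contractible types are contractible
\cite[Sections 3.11 and 4.4]{HoTT}.

\subsection{Segal types}

Let $\two$ be the directed interval. A term of $\Hom_B(x,y)$ is a map
$k:\two\to B$ with $k(0)\equiv x$ and $k(1)\equiv y$, and $\id_x$ is the
constant map. We write $\Hom^2_B(k,q;e)$ for the type of triangles with
consecutive edges $k,q$ and long edge $e$. The type $B$ is \textbf{Segal} if
$\sum_e\Hom^2_B(k,q;e)$ is contractible for all composable $k,q$. The center
defines the composite $q\circ k$, so that
\begin{equation}\label{triangle}
\Hom^2_B(k,q;e)\simeq(q\circ k=e).
\end{equation}
Identities are units for composition \cite[Section 5]{RS}.

An arrow is an \textbf{isomorphism} if it has a left and a right inverse. This
is a proposition \cite[Proposition 10.2]{RS}, and $x\cong y$ denotes the type of
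isomorphisms. A Segal type is \textbf{Rezk} if the canonical maps
$(x=y)\to(x\cong y)$ are equivalences.

The next lemma is the usual description of arrows in a slice
\cite[Section 8]{RS}. We recall its proof.

\begin{lemma}\label{square}
Let $B$ be a Segal type, $k:\Hom_B(x,b)$, $p:\Hom_B(x,y)$ and $q:\Hom_B(b,y)$.
The type of terms $s:\prod_{t:\two}\Hom_B(k(t),y)$ with $s(0)\equiv p$ and
$s(1)\equiv q$ is equivalent to $q\circ k=p$.
\end{lemma}
\begin{proof}
Such a term is a square in $B$ with sides $k,q$ and $p,\id_y$. Cutting it along
the diagonal identifies the type with
\[
\sum_{e:\Hom_B(x,y)}\Hom_B^2(k,q;e)\times\Hom_B^2(p,\id_y;e).
\]
By \eqref{triangle} and the unit law this is
$\sum_e(q\circ k=e)\times(p=e)$, which is equivalent to $q\circ k=p$.
\end{proof}

\subsection{Covariant families}

A family $E:B\to\U$ is \textbf{covariant} if, for all $k:\Hom_B(x,y)$ and
$u:E(x)$, the type of arrows over $k$ starting at $u$ is contractible. The
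endpoint of this unique lift is written $k_*u:E(y)$. When $B$ is Segal,
transport is functorial \cite[Proposition 8.16]{RS}:
\begin{equation}\label{functorial}
(q\circ k)_*u=q_*(k_*u),\qquad(\id_x)_*u=u.
\end{equation}

\section{Cones and limits}\label{cones}

Let $B$ be a Segal type, $D$ any type and $f:D\to B$ a function. For $x:B$, let
$\triangle x:D\to B$ be the constant function. The following definition is that
of \cite{BM}.

\begin{definition}
The type of \textbf{cones} over $f$ is
\[
\cone(f):\equiv\sum_{x:B}\Hom_{B^D}(\triangle x,f).
\]
A cone $(b,\alpha)$ is a \textbf{limit} of $f$ if
$\Hom_{\cone(f)}((x,\xi),(b,\alpha))$ is contractible for every cone $(x,\xi)$.
\end{definition}

A cone $(x,\xi)$ has components $\xi_d:\equiv\lambda t.\xi(t)(d):\Hom_B(x,f(d))$.
Taking components just exchanges two arguments, so any family of arrows
$\prod_{d:D}\Hom_B(x,f(d))$ is the family of components of a cone.

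\begin{lemma}\label{conearrows}
For any cones $(x,\xi)$ and $(b,\alpha)$ over $f$,
\[
\Hom_{\cone(f)}\big((x,\xi),(b,\alpha)\big)\simeq
\sum_{k:\Hom_B(x,b)}\ \prod_{d:D}(\alpha_d\circ k=\xi_d).
\]
\end{lemma}
\begin{proof}
An arrow on the left consists of $k:\Hom_B(x,b)$ and
$\gamma:\prod_{t:\two}\Hom_{B^D}(\triangle k(t),f)$ with $\gamma(0)\equiv\xi$ and
$\gamma(1)\equiv\alpha$. Exchanging arguments, $\gamma$ amounts to a term
$\lambda t.\gamma(t)_d:\prod_{t:\two}\Hom_B(k(t),f(d))$ with endpoints $\xi_d$
and $\alpha_d$ for each $d:D$. Both rearrangements are invertible by the $\beta$
and $\eta$ rules. Now apply Lemma~\ref{square} for each $d$.
\end{proof}

\section{Limits of spaces as dependent products}\label{spaces}

\begin{definition}
A covariant family $E:B\to\U$ over a Segal type is \textbf{univalent} if
\[
k\mapsto k_*\;:\;\Hom_B(x,y)\to\big(E(x)\to E(y)\big)
\]
is an equivalence for all $x,y:B$. Its inverse is written $\dua$. A type $A$ is
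\textbf{$B$-small} if we have a term of
\[
\issmall(A):\equiv\sum_{x:B}\big(E(x)\simeq A\big).
\]
\end{definition}

From now on $B$ is a Segal type and $E$ is a univalent covariant family over it.
We first dispose of uniqueness. This is the only place where the Rezk condition
enters, and the rest of the section does not depend on it.

\begin{proposition}\label{small}
If $B$ is Rezk, then $\issmall(A)$ is a proposition for every type $A$.
\end{proposition}
\begin{proof}
The equivalences $k\mapsto k_*$ preserve composites and identities by
\eqref{functorial}, so $k$ has a left or right inverse exactly when $k_*$ does.
They therefore restrict to equivalences $(x\cong y)\simeq(E(x)\simeq E(y))$.
Given a term $(b,\sigma):\issmall(A)$, we obtain
\[
\issmall(A)\simeq\sum_{x:B}\big(E(x)\simeq E(b)\big)
\simeq\sum_{x:B}(x\cong b)\simeq\sum_{x:B}(x=b),
\]
and the last type is contractible.
\end{proof}

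Fix $f:D\to B$ and put $P:\equiv\prod_{d:D}E(f(d))$. The \textbf{comparison map}
of a cone $(x,\xi)$ is
\[
\hat\xi:E(x)\to P,\qquad\hat\xi(u)(d):\equiv(\xi_d)_*u.
\]
Every function $g:E(x)\to P$ is a comparison map. Indeed, the cone with
components
\begin{equation}\label{conefrommap}
\xi_d:\equiv\dua\big(\lambda u.\,g(u)(d)\big)
\end{equation}
satisfies $\hat\xi=g$.

\begin{lemma}\label{formula}
For any cones $(x,\xi)$ and $(b,\alpha)$ over $f$,
\[
\Hom_{\cone(f)}\big((x,\xi),(b,\alpha)\big)\simeq
\prod_{u:E(x)}\fib_{\hat\alpha}\big(\hat\xi(u)\big).
\]
\end{lemma}
\begin{proof}
Starting from Lemma~\ref{conearrows}, we have
\begin{align*}
\sum_{k:\Hom_B(x,b)}\ \prod_{d:D}(\alpha_d\circ k=\xi_d)
&\simeq\sum_{k:\Hom_B(x,b)}\ \prod_{d:D}\ \prod_{u:E(x)}
  \big((\alpha_d)_*(k_*u)=(\xi_d)_*u\big)\\
&\simeq\sum_{h:E(x)\to E(b)}\ \prod_{u:E(x)}
  \big(\hat\alpha(h(u))=\hat\xi(u)\big)\\
&\simeq\prod_{u:E(x)}\ \sum_{v:E(b)}\big(\hat\alpha(v)=\hat\xi(u)\big).
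\end{align*}
The first step applies the equivalence $\Hom_B(x,f(d))\simeq(E(x)\to E(f(d)))$
to both sides of each identity, and uses function extensionality and
\eqref{functorial}. The second reindexes the sum along the equivalence
$k\mapsto h:\equiv k_*$, exchanges the two products, and uses function
extensionality in $d$. The third is the distributivity of $\prod$ over $\sum$
\cite[Theorem 2.15.7]{HoTT}.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a univalent covariant family over a Segal type $B$, and let
$f:D\to B$ be a function.
\begin{enumerate}
\item If $b:B$ and $\sigma:E(b)\simeq\prod_{d:D}E(f(d))$, then $b$ is the vertex
of a limit of $f$, whose comparison map is $\sigma$.
\item If $(b,\alpha)$ is a limit of $f$ and there is $u_0:E(x_0)$ for some
$x_0:B$, then $\hat\alpha:E(b)\to\prod_{d:D}E(f(d))$ is an equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{conefrommap} there is a cone $(b,\alpha)$ with
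$\hat\alpha=\sigma$. The fibers of $\hat\alpha$ are contractible, hence so is
the product in Lemma~\ref{formula} for every cone $(x,\xi)$.

(2) Let $p:P$. By \eqref{conefrommap} there is a cone $(x_0,\xi)$ with
$\hat\xi=\lambda u.p$. Since $(b,\alpha)$ is a limit, Lemma~\ref{formula} shows
that $E(x_0)\to\fib_{\hat\alpha}(p)$ is contractible. The type
$\fib_{\hat\alpha}(p)$ is a retract of this function type, by constant functions
and evaluation at $u_0$, so it is contractible too.
\end{proof}

Thus, when some fiber of $E$ is inhabited, $f$ has a limit if and only if $P$ is
$B$-small. When $B$ is Rezk and $P$ is $B$-small, Proposition~\ref{small} makes
$\issmall(P)$ contractible, and part (1) applied to its center is the
formulation given in \cite{BM}.

\begin{remark}
The element $u_0$ cannot be dropped. Take $B:\equiv\mathbf 1$, let $E$ be
constant at the empty type, and let $D$ be empty. Then $B$ is Rezk, $E$ is
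covariant and univalent, and the unique cone is a limit. However, $E(b)$ is
empty while $P$ is contractible.

The same proof gives a criterion with no side condition. In part (1), the fibers
of $\hat\alpha$ need only be contractible in the presence of some $u:E(x)$.
Together with part (2), this shows that a cone $(b,\alpha)$ is a limit if and
only if
\[
\Big(\sum_{x:B}E(x)\Big)\to\isequiv(\hat\alpha).
\]
\end{remark}

\end{document}
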